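# Unipotent and nilpotent pieces by specialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue proved that Lusztig's unipotent and nilpotent pieces of a classical group coincide with the pieces defined by closure relations and the Springer correspondence. She also gave a formula for the piece containing each class. We give a short proof of both results. The coincidence follows from the Bruhat decomposition and the constancy of intersection numbers in a flat family, with no case analysis. A tangent cone argument reduces the formula to the Lie algebra, where it follows from a concavity inequality.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, with Weyl group $W$. As in [X1], the other groups of types $B,C,D$ reduce to these. Let $\mathcal X$ be either the unipotent variety of $G$ or the nilpotent cone of $\mathfrak g=\operatorname{Lie}G$. A *class* is a $G$-orbit in $\mathcal X$, and $c\le c'$ means $c\subset\overline{c'}$. Let $\gamma(c)$ be the Springer representation attached to $c$ and the trivial local system.

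Over $\mathbb C$ we identify unipotent classes with nilpotent orbits. We denote them by $C_\delta$, where $\delta$ runs over the set $D$ of dominant Dynkin cocharacters, and write $\eta\le\delta$ if $C_\eta\le C_\delta$. Lusztig, jointly with Xue in the nilpotent case, partitioned $\mathcal X$ into *pieces* $H_\delta$, $\delta\in D$ [L3]. The definition is recalled in §2.

**Theorem A.** *For each $\delta\in D$ there is a unique class $c_\delta\subset\mathcal X$ with $\gamma(c_\delta)=\gamma(C_\delta)$, and*
$$H_\delta=\overline{c_\delta}\ \setminus\bigcup_{c_\eta<c_\delta}\overline{c_\eta}.$$
*In particular the sets on the right, the Mizuno–Spaltenstein pieces, partition $\mathcal X$.*

If $p\ne2$, each piece is a single class. To state the formula for $p=2$, label $\gamma(c)$ by a bipartition $(\alpha,\beta)$ of $n$, with $((n),\emptyset)$ the trivial representation. In type $D$ the pair can be ordered so that $\beta_i\le\alpha_i$ for all $i$, and we order it so. Put $\theta=1,0,-1$ in types $B,C,D$ respectively, and define the infinite sequence
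$$s(c)=(2\alpha_1+\theta,\ 2\beta_1-\theta,\ 2\alpha_2+\theta,\ 2\beta_2-\theta,\ \dots).$$
An *ascent* of $s=s(c)$ is a pair $(m,m+1)$ with $s_m<s_{m+1}$. Since $s_m\ge s_{m+2}$, distinct ascents are disjoint. Let $\bar s$ be obtained by replacing both terms of each ascent by their mean.

**Theorem B.** *Let $p=2$ and let $c\subset H_\delta$ be a class. Then $C_\delta$ has Jordan type $\overline{s(c)}$. If $G=SO_{2n}$ and this partition has only even parts, then $\gamma(C_\delta)=\gamma(c)$.*

This determines $\delta$ in all cases. In §5 we rewrite it as the closed formulas of [X1, §5.1].

### Previous results

These theorems are due to Xue [X1, §§4–5]. Spaltenstein [S1] had shown that the Mizuno–Spaltenstein pieces partition the unipotent variety, and the symplectic case follows from [L2, L3]. Xue's proof is the only one I know of the full statement. It has three stages:

1. It translates the closure order on unipotent classes into an order on bipartitions.
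2. It analyses a retraction of the set of bipartitions, type by type.
3. It computes Lusztig's filtration for every orthogonal class by induction on the dimension, with separate case analyses for the group and the Lie algebra.

Clarke and Premet [CP] later used Kempf–Rousseau theory and invariant theory over $\mathbb Z$ to identify the pieces defined by closures in [L2] with Hesselink strata, for all reductive groups. This overlaps with Lemma 1 below. Their theorem does not involve the Springer correspondence or give the formula, and we do not use it. The operation $s\mapsto\bar s$ and Lemma 4 are due to Achar, Henderson and Sommers [AHS, §2] in types $B$ and $C$.

### What is new

The contribution is the proof. Theorem A follows from two short lemmas, which treat all types, all characteristics, and the group and the Lie algebra at once. They use no parametrization of classes, no explicit closure order and no explicit Springer correspondence.

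The second lemma also shows that a unipotent class and a nilpotent orbit with the same Springer representation lie in pieces with the same label. Stages 1 and 3 therefore disappear from the proof of Theorem B as well, and stage 2 becomes one inequality. No result proved in [X1] is used.

## 2. Background

We regard $G$ and its natural module $V$ as split over $\mathbb Z$. Let $T\subset B$ be a split maximal torus and a Borel subgroup, with root homomorphisms $x_\rho$ and corresponding root vectors $e_\rho$. The number of classes in $\mathcal X$ is finite [He, S1].

### The pieces

For a cocharacter $\delta$ of $T$, let $V=\bigoplus V_m$ be its weight decomposition. Let $P_\delta$ be the parabolic subgroup whose roots satisfy $\langle\rho,\delta\rangle\ge0$. Put
$$U_\delta=\Big\{\prod_{\langle\rho,\delta\rangle\ge2}x_\rho(\xi_\rho)\Big\},\qquad \mathfrak u_\delta=\operatorname{Lie}U_\delta=\Big\{\sum_{\langle\rho,\delta\rangle\ge2}\xi_\rho e_\rho\Big\}.$$
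Write $E_\delta$ for $U_\delta$ in the unipotent case and for $\mathfrak u_\delta$ in the nilpotent case. It is a $P_\delta$-stable affine space over $\mathbb Z$, with coordinates $\xi_\rho$. For $x\in E_\delta$ put $x_2=\sum_{\langle\rho,\delta\rangle=2}\xi_\rho e_\rho$.

For $\delta\in D$, let $E_\delta^\circ$ consist of the $x\in E_\delta$ that satisfy the following for all $m\ge0$ [L3, 1.4–1.5].

- If $G$ is symplectic or $m$ is odd, then $x_2^m:V_{-m}\to V_m$ is bijective.
- If $G=SO(V,Q)$ and $m$ is even, then the quadratic form $v\mapsto Q(x_2^{m/2}v)$ on $V_{-m}$ is nondegenerate.

Each condition is the nonvanishing of a determinant or, for a quadratic form of odd rank, of the half-discriminant. Hence
$$E_\delta^\circ=\{x\in E_\delta: f_\delta(x_2)\ne0\}\tag{1}$$
for a polynomial $f_\delta$ with integer coefficients, independent of $k$. By definition, $H_\delta=G\cdot E_\delta^\circ$.

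We use the theorem that establishes the pieces, which is also the starting point of [X1].

**(L)** [L3, 1.9, §2 and Appendix] *The sets $E_\delta^\circ$ are nonempty and $P_\delta$-stable, and the action map $\bigsqcup_{\delta\in D}G\times^{P_\delta}E_\delta^\circ\to\mathcal X$ is bijective. In characteristic $0$, $H_\delta$ is the class with Dynkin cocharacter $\delta$.*

It follows that $P_\delta$ has finitely many orbits on $E_\delta^\circ$. It also follows that every nonempty $P_\delta$-stable subvariety $O\subset E_\delta^\circ$ satisfies
$$\dim G\cdot O=\dim G/P_\delta+\dim O.\tag{2}$$

### Springer representations

The flag variety $\mathcal B$ consists of the maximal isotropic flags in $V$. In the orthogonal case "isotropic" means that $Q$ vanishes, and in type $D$ we take one of the two families. A character $\nu$ of $T$ gives a $G$-equivariant line bundle $L_\nu$ on $\mathcal B$. For $x\in\mathcal X$, the Springer fibre $\mathcal B_x$ consists of the flags stable under $x$.

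Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, with $\ell\ne p$. We need only the basic properties of Springer's construction.

**(S)** *The dimension of $\mathcal B_x$ is $d=\dim\mathcal B-\frac12\dim G\cdot x$. The group $W$ acts on $H^*(\mathcal B_x)$, and restriction from $H^*(\mathcal B)$ is equivariant. Here $W$ acts on the ring $H^*(\mathcal B)$ in the usual way, with $w\,c_1(L_\nu)=c_1(L_{w\nu})$. The representation*
$$\gamma(x)=H^{2d}(\mathcal B_x)^{Z_G(x)}$$
*is irreducible and determines the class of $x$. It is unchanged by extension of algebraically closed fields.*

For groups see [L1] and [L4, 2.2, 2.4]. For Lie algebras see [J, §13] if $p\neq2$, and [S2], [X2, §6] if $p=2$.

In the last case the action is constructed for the adjoint group, which has the same nilpotent orbits and Springer fibres. Equivariance holds there for the usual reason. The group $W$ acts on $R\pi_*\overline{\mathbb Q}_\ell$, where $\pi:\tilde{\mathfrak g}\to\mathfrak g$ is the Grothendieck map. It therefore acts compatibly on the stalks and on $H^*(\tilde{\mathfrak g})=H^*(\mathcal B)$. The latter action is the usual one, because restriction to the regular semisimple locus $G/T\times\mathfrak t_{\rm reg}$ is injective.

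## 3. Proof of Theorem A

**Lemma 1.** $\ \overline{H_\delta}=\bigsqcup_{\eta\le\delta}H_\eta$.

*Proof.* Since $G/P_\delta$ is projective over $\mathbb Z$, the action map from $G\times^{P_\delta}E_\delta$ to $G$ (or $\mathfrak g$) is a proper morphism of $\mathbb Z$-schemes. Its image $I_\delta$ is closed, and its points over any algebraically closed field form the set $G\cdot E_\delta$. This set equals $\overline{H_\delta}$, because $E_\delta^\circ$ is dense in $E_\delta$.

Suppose $\eta\le\delta$. Then $I_\delta$ contains $E_\eta(\mathbb C)$. An integer polynomial that vanishes at all complex points is zero, so $I_\delta$ contains the whole affine $\mathbb Z$-space $E_\eta$. Hence $H_\eta\subset\overline{H_\delta}$ over $k$.

Conversely, suppose $H_\eta$ meets $\overline{H_\delta}$ over $k$. Then $E_\eta^\circ$ meets $g\cdot E_\delta$ for some $g\in G$, say $g\in BwB$. Both $E_\eta^\circ$ and $E_\delta$ are $B$-stable, so $E_\eta^\circ$ meets $E_{w\delta}$.

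Over any algebraically closed field, $E_\eta\cap E_{w\delta}$ is the coordinate subspace of $E_\eta$ given by $\xi_\rho=0$ for $\langle\rho,w\delta\rangle<2$. In the group case this holds because a closed $T$-stable subgroup of the unipotent radical of $B$ is the product, in any order, of the root subgroups it contains [Hu, 28.1].

By (1), the restriction of $f_\eta$ to this coordinate subspace is nonzero over $k$. It is therefore a nonzero integer polynomial, and so it is nonzero over $\mathbb C$. Thus $E_\eta^\circ(\mathbb C)\subset C_\eta$ meets $E_{w\delta}(\mathbb C)\subset\overline{C_\delta}$, which gives $\eta\le\delta$. Since the pieces partition $\mathcal X$, the lemma follows. ∎

The next lemma rests on the familiar fact that $\gamma(x)$ can be read off from the top-dimensional cycles of $\mathcal B_x$ in $\mathcal B$. This idea goes back to work of Borho–MacPherson, Joseph and Hotta; see [L4, 2.2] for groups in any characteristic.

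**Lemma 2.** *Let $R$ be a discrete valuation ring with residue field $k$ and fraction field $K$. Let $x$ over $k$ and $y$ over $\bar K$ each be unipotent or nilpotent, with classes of the same dimension. Suppose there is $z\in\operatorname{End}(V_R)$ such that $z_k$ stabilizes the same flags as $x$, and $z_{\bar K}$ stabilizes the same flags as $y$. Then $\gamma(x)\cong\gamma(y)$.*

*Proof.* By (S), $\mathcal B_x$ and $\mathcal B_y$ have the same dimension $d$. Take the subscheme of $z$-stable flags in $\mathcal B_K$, and let $Z$ be its scheme-theoretic closure in $\mathcal B_R$. Then $Z$ is flat and projective over $R$. As sets, $Z_{\bar K}=\mathcal B_y$, and $Z_k\subset\mathcal B_x$ because stability under $z$ is a closed condition.

Intersection numbers are constant in a flat projective family, since they are coefficients of Hilbert polynomials. So for every character $\nu$ of $T$,
$$h(\nu):=\int_{[Z_{\bar K}]}c_1(L_\nu)^d=\int_{[Z_k]}c_1(L_\nu)^d .$$
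The function $h$ is nonzero, since it is positive when $L_\nu$ is ample.

The class $c_1(L_\nu)^d|_{\mathcal B_x}$ is $Z_G(x)$-invariant, so it lies in $\gamma(x)$. By (S), the map
$$\phi\longmapsto\big(\nu\mapsto\phi(c_1(L_\nu)^d|_{\mathcal B_x})\big)$$
from $\gamma(x)^*$ to the space of functions on the character lattice is $W$-equivariant. It sends $\int_{[Z_k]}$ to $h$. As $\gamma(x)^*$ is irreducible, it is isomorphic to the $W$-module generated by $h$. The same argument applies to $\gamma(y)^*$. ∎

*Proof of Theorem A.* The piece $H_\delta$ is irreducible and is a finite union of classes, so it has a dense class $c$. We claim that $\gamma(c)=\gamma(C_\delta)$. This is clear if $p=0$.

If $p>0$, choose $x\in c\cap E_\delta^\circ$ and lift its coordinates to the ring $R$ of Witt vectors of $k$. This gives $z\in E_\delta(R)$. By (1), $y=z_{\bar K}$ lies in $E_\delta^\circ(\bar K)$, so it belongs to the characteristic zero class with Dynkin cocharacter $\delta$. By (2), the classes of $x$ and $y$ both have dimension $\dim G/P_\delta+\dim E_\delta$. Lemma 2 proves the claim.

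So $c_\delta=c$ exists, and it is unique because $\gamma$ is injective. Lemma 1 now reads
$$\overline{c_\delta}=\bigsqcup_{\eta\le\delta}H_\eta .\tag{3}$$
Hence $c_\eta<c_\delta$ if and only if $\eta<\delta$, and the union of the corresponding closures $\overline{c_\eta}$ is $\bigsqcup_{\eta<\delta}H_\eta$. Removing this from $\overline{c_\delta}$ leaves $H_\delta$. ∎

Equation (3) also gives the description of special pieces in [X1, §6]. Every special representation of $W$ has the form $\gamma(C_\delta)$. So the special piece of a special class $c_\delta$ is the union of those $H_\eta$ for which $C_\eta$ lies in the special piece of $C_\delta$.

## 4. Proof of Theorem B

### Reduction to the Lie algebra

**Lemma 3.** *For every $u\in U_\delta^\circ$ there is $x\in\mathfrak u_\delta^\circ$ with $\gamma(x)\cong\gamma(u)$.*

*Proof.* We use the tangent cone at $1$ of the closure of the $P_\delta$-conjugacy class $O$ of $u$. Put
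$$Y^*=\{(z,t)\in\operatorname{End}(V)\times k^*:\ 1+tz\in O\}\cong O\times k^* .$$
Let $Y$ be its closure in $\operatorname{End}(V)\times k$, and let $Y_0\subset\operatorname{End}(V)$ be the fibre of $Y$ over $t=0$. This fibre is $P_\delta$-stable and has three further properties.

- It lies in $\mathfrak u_\delta$. If a polynomial $F$ vanishes on $U_\delta$, then the polynomial $t^{-1}F(1+tz)$ vanishes on $Y$, and at $t=0$ it equals $dF_1(z)$.
- It contains $u_2\in\mathfrak u_\delta^\circ$, because $\delta(a)u\delta(a)^{-1}\equiv1+a^2u_2 \pmod{a^3}$.
- It has pure dimension $\dim O$, by Krull's principal ideal theorem.

So the nonempty open subset $Y_0\cap\mathfrak u_\delta^\circ$ of $Y_0$ has dimension $\dim O$. It is a finite union of $P_\delta$-orbits, so it contains an $x$ with $\dim P_\delta\cdot x=\dim O$. By (2), the classes of $x$ and $u$ have the same dimension.

Choose an irreducible curve in $Y$ that passes through $(x,0)$ and meets $Y^*$. Let $R$ be the local ring of its normalization at a point above $(x,0)$. We obtain $(z,t)\in Y(R)$ such that $z_k=x$, $t\ne0$, and $y=1+tz$ is conjugate to $u$ over $\bar K$. Over $\bar K$, the maps $y$ and $z$ stabilize the same flags, so Lemma 2 applies. ∎

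### Averaging

For sequences, write $s\le s'$ if each partial sum of $s$ is at most the corresponding partial sum of $s'$.

Let $s$ satisfy $s_m\ge s_{m+2}$ for all $m$. Put $a_m=\frac12(s_m+s_{m+1})$ and $a_0=\infty$. Then $a_0\ge a_1\ge a_2\ge\cdots$. The term $s_m$ lies outside $[a_m,a_{m-1}]$ exactly when $m$ belongs to an ascent, and the definition of $\bar s$ says that
$$\bar s_m\ \text{ is the point of }\ [a_m,a_{m-1}]\ \text{ nearest to }\ s_m.\tag{4}$$

**Lemma 4** (cf. [AHS, §2]). *The sequence $\bar s$ is the least weakly decreasing sequence that is $\ge s$.*

*Proof.* It is weakly decreasing by (4). The partial sums $\bar S_m$ of $\bar s$ and $S_m$ of $s$ agree unless $(m,m+1)$ is an ascent, in which case
$$\bar S_m=S_m+\tfrac12(s_{m+1}-s_m)=\tfrac12(S_{m-1}+S_{m+1}).\tag{5}$$
So $\bar s\ge s$. If a weakly decreasing sequence has partial sums $M_m\ge S_m$ for all $m$, then also $M_m\ge\frac12(M_{m-1}+M_{m+1})\ge\frac12(S_{m-1}+S_{m+1})$. Hence $M_m\ge\bar S_m$. ∎

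### The formula

We use two classical results, both of which are also inputs to [X1]. The first is the Springer correspondence over $\mathbb C$, due to Shoji and Lusztig [L1] and recalled in [X1, §§2.3–2.4].

**(C)** *The representations $\gamma(C_\eta)$ are exactly those whose sequence $s$ satisfies $s_{m+1}\le s_m+2$ for all $m$. The Jordan type $\lambda^\eta$ of $C_\eta$ is $\overline{s(C_\eta)}$.*

The second is Spaltenstein's closure order for the Lie algebra [S2].

**(O)** *Let $p=2$, and let $c,c'$ be nilpotent orbits with distinct bipartitions $(\alpha,\beta)$ and $(\alpha',\beta')$. Then $c<c'$ if and only if $(\alpha_1,\beta_1,\alpha_2,\dots)\le(\alpha'_1,\beta'_1,\alpha'_2,\dots)$, that is, $s(c)\le s(c')$.*

*Proof of Theorem B.* By Lemma 3 we may assume that $c$ is nilpotent. Put $s=s(c)$.

Suppose first that $s_{m+1}\le s_m+2$ for all $m$. By (C), $c=c_\eta$ for some $\eta$, and $\eta=\delta$ because $c_\eta\subset H_\eta$. Both assertions then follow from (C).

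This covers the case where $G=SO_{2n}$ and $\bar s$ has only even parts. Indeed, all terms of $s$ are then odd, so every index lies in an ascent. The ascents must be $(1,2),(3,4),\dots$, which gives $\beta_i\ge\alpha_i$ for all $i$. Hence $\alpha=\beta$, and every ascent has height $2$.

Now suppose that some ascent has height greater than $2$, so that $s\ne s(C_\eta)$ for all $\eta$. Since $c\le c_\delta$, (O) and (C) give $s\le s(C_\delta)\le\lambda^\delta$. By Lemma 4, $\bar s\le\lambda^\delta$.

For the reverse inequality, note that $\bar s$ is a partition of $\dim V$. Its parts not congruent to $\theta$ modulo $2$ come from ascents, so they occur in equal pairs. Thus $\bar s$ is the Jordan type $\lambda^\eta$ of some complex class.

By (C) and (5), each partial sum of $\lambda^\eta$ exceeds that of $s(C_\eta)$ by at most $1$. Corresponding partial sums of $s$ and $s(C_\eta)$ have the same parity. Therefore $s\le\bar s=\lambda^\eta$ forces $s\le s(C_\eta)$. By (O) we get $c<c_\eta$, so $\delta\le\eta$ by (3). The closure order implies dominance of Jordan types, so $\lambda^\delta\le\lambda^\eta=\bar s$. ∎

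**Example.** The orbit in $\mathfrak{so}_8$ with bipartition $((2,2),\emptyset)$ has $s=(3,1,3,1,-1,1,-1,1,\dots)$. It lies in the piece labelled $(3,2,2,1)$.

## 5. The formula in terms of Jordan blocks

Let $p=2$, $s=s(c)$ and $\tilde\lambda=\bar s$. To recover the formulas of [X1, §5.1], we substitute the known Springer correspondence into (4). That correspondence is due to [LS] for groups and to [S2, X3] for Lie algebras, and it is tabulated in [X1, §§2.5–2.6]. We state it below in our notation.

### Symplectic groups and Lie algebras

The correspondence says that the Jordan type $\lambda$ of $c$ is $\bar s$. So $\tilde\lambda=\lambda$.

### Orthogonal groups

A unipotent class has Spaltenstein's invariants $(\lambda,\varepsilon)$ [S1]. For $SO_{2n+1}$ these are the invariants of its image in $Sp_{2n}$. By convention $\varepsilon(0)=1$ in type $B$ and $\varepsilon(0)=0$ in type $D$.

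Put $r_m=s_m+(-1)^m$. The correspondence says that $\lambda=\bar r$, and that $\varepsilon(\lambda_m)=1$ exactly when $\lambda_m=r_m$. With $\lambda_0=\infty$, we claim that
$$\tilde\lambda_m=\begin{cases}\lambda_m+1&\text{if } m\text{ is odd},\ \varepsilon(\lambda_m)=1,\ \lambda_{m-1}>\lambda_m,\\ \lambda_m-1&\text{if } m\text{ is even},\ \varepsilon(\lambda_m)=1,\ \lambda_m>\lambda_{m+1},\\ \lambda_m&\text{otherwise.}\end{cases}$$

The sequences $r$ and $s$ have the same means $a_m$, which are integers. If $\varepsilon(\lambda_m)\ne1$, then $r_m$ lies outside $[a_m,a_{m-1}]$. In that case $r_m$ and $s_m=r_m\pm1$ have the same nearest point in the interval, so $\tilde\lambda_m=\lambda_m$.

Suppose $\varepsilon(\lambda_m)=1$ and $m$ is odd. Then (4) gives $\tilde\lambda_m=\lambda_m+1$, unless $r_m=a_{m-1}$, when it gives $\lambda_m$. The exception means $r_{m-1}=r_m$, which implies $\lambda_{m-1}=\lambda_m$ by (4). Conversely, $\lambda_{m-1}=\lambda_m$ implies $\varepsilon(\lambda_{m-1})=1$, and hence $r_{m-1}=r_m$. For even $m$ the argument is the same, with $m+1$ in place of $m-1$ and the endpoint $a_m$.

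### Orthogonal Lie algebras

A nilpotent orbit has Hesselink's invariants $(\lambda,\chi)$ [He]. Write $\chi_m=\chi(\lambda_m)\le\lambda_m$. In type $D$ put $\kappa=\infty$. In type $B$ let $\kappa$ be the unique integer with $\lambda_{2\kappa+1}>\lambda_{2\kappa+2}$; then $\chi_{2\kappa+1}=\lambda_{2\kappa+1}$. In both types, $\lambda_{2i-1}=\lambda_{2i}$ for $i\le\kappa$. The correspondence says that
$$s_m=\begin{cases}2\chi_m-1&m\text{ odd},\\ 2(\lambda_m-\chi_m)+1&m\text{ even}\end{cases}\qquad(m\le2\kappa+1),$$
and that $(s_{2i},s_{2i+1})=(-1,\,2\lambda_{2i+1}+1)$ for $i>\kappa$.

Put $b_0=\infty$ and $b_i=\lambda_{2i}-\chi_{2i}+\chi_{2i+1}$. Then $a_{2i-1}=\lambda_{2i}$ and $a_{2i}=b_i$ for $i\le\kappa$.

Averaging gives $\tilde\lambda_{2i}=\tilde\lambda_{2i+1}=\lambda_{2i+1}$ for $i>\kappa$. For $m\le2\kappa+1$ it gives
$$\tilde\lambda_m=\begin{cases}\lambda_m&\text{if }2\chi_m\le\lambda_m+1,\\ \max\big(2(\lambda_m-\chi_m)+1,\ b_i\big)&\text{otherwise, if }m=2i,\\ \min\big(2\chi_m-1,\ b_i\big)&\text{otherwise, if }m=2i+1.\end{cases}$$

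To see this, let $m\in\{2j-1,2j\}$ with $j\le\kappa$. The inequality $2\chi_m\le\lambda_m+1$ says that $s_{2j-1}\le a_{2j-1}\le s_{2j}$. If it holds, (4) gives $a_{2j-1}=\lambda_m$. If it fails, only the other endpoint in (4) matters, and this gives the maximum or the minimum. For $m=2\kappa+1$ we have $s_m>s_{m+1}$, so (4) gives $\min(s_m,b_\kappa)$. If in addition $2\chi_m\le\lambda_m+1$, then $\lambda_m=\chi_m=1$ and this minimum is $1=\lambda_m$.

This is Xue's formula. She writes out the maximum and minimum according to whether $\chi_{2i}-\lambda_{2i}+\chi_{2i+1}\ge2$, and she treats separately the case $b_i=\lambda_m$, where both versions give $\lambda_m$.
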